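# Deciding equivalence of comparison-free collection transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested lists, bags and sets can all be transformed using tuples, singletons, union and comprehension. These constructs form the positive nested relational calculus. On lists its expressions are nested loops that may reread the input but may not compare positions. On strings the same discipline gives the comparison-free polyregular functions, whose equivalence problem was left open by Nguyễn, Noûs and Pradic.

We show that equivalence is decidable for both. We name each output item by a tuple of input items, much as the interpretations of Benedikt and Pradic do. We record these names as exponents in a parametric word. Our main technical result is that two inequivalent parametric words of nesting depth $d$ remain inequivalent when all but $C(d)$ suitably chosen parameters are set to zero, however long the words are.

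We further show that equivalence is decidable on bags. On sets it is undecidable even without union, which settles a case left open by Levy and Suciu.

## 1 Introduction

The *nested relational calculus* NRC [4] is a functional language for transforming nested collections. Its expressions build singletons, take unions and loop over collections, and they make sense for lists, bags and sets alike. A basic question about such a language is whether two expressions are *equivalent*, that is, agree on every input. With difference available, NRC contains first-order logic and the question is undecidable. We consider the *positive* fragment $\mathsf{NRC}^+$, which has no difference and tests equality only between atoms.

On lists, an expression of $\mathsf{NRC}^+$ is a program made of nested for-loops. An inner loop may start again from the top of the input, so the output can have polynomial size of any degree. The program can compare the atoms at the current positions of two loops, but not the positions themselves.

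**Example 1.1.** Read $\cup$ as concatenation. The expressions
$$M\cup\bigcup\{\{c\}\cup M\mid x\in L\}\qquad\text{and}\qquad\bigcup\{M\cup\{c\}\mid x\in L\}\cup M$$
are equivalent, although their loop bodies differ. Now compare one loop over $L$ that emits $ababa$ with three consecutive loops over $L$ that emit $ab$, $a$ and $ba$. The identity $(ababa)^n=(ab)^na^n(ba)^n$ holds for $n\le2$ and fails for $n=3$ [12]. So these two programs agree on the shortest lists by accident. ◁

The same way of computing has been studied for strings. The *comparison-free polyregular functions*, also called *polyblind*, are computed by pebble transducers that cannot compare the positions of their pebbles. A typical example is $w\mapsto w^{|w|}$. Nguyễn, Noûs and Pradic [16] introduced the class and left its equivalence problem open, already for two pebbles.

Our main contribution is a decision procedure for both settings.

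- Equivalence of $\mathsf{NRC}^+$ expressions on nested lists is decidable (Theorem 4.1).
- Equivalence of comparison-free polyregular functions is decidable (Theorem 5.1).

Our construction has a parallel in the work of Benedikt and Pradic [2] on implicit definitions. They move between NRC expressions and *interpretations*. In an interpretation, every element of the output is named by a tuple of input elements, and the length of the tuple depends only on the expression. Questions about a nested output then become questions about these names.

In our setting, each input item receives a parameter, which says how many times it is repeated. Each output item is placed under the exponents that occur in its name. The output becomes a *parametric word* such as $(a\,a^sb^t)^s(b\,a^sb^t)^t$, whose length is unbounded but whose nesting depth is bounded. We prove that a difference between two such words is always visible on a bounded number of parameters (Theorem 4.4). This leaves finitely many parametric inputs to test, and Lyndon's algorithm [14] tests each of them.

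Names also explain the other two collection types. On bags they can be counted, and equivalence is decidable (Theorem 7.1). On sets, names that denote equal values are merged, and equality of nested sets is a formula with alternating quantifiers. We use one such alternation to show that equivalence is undecidable even for union-free expressions (Theorem 7.2).

**Organization.** Section 2 discusses earlier work and Section 3 fixes definitions. Section 4 states the small witness theorem and derives the result for lists. Section 5 treats comparison-free polyregular functions. Section 6 proves the small witness theorem. Section 7 covers bags and sets, and Section 8 concludes.

## 2 Related work

Equivalence is decidable for regular string functions [10], for HDT0L transductions [6], and for deterministic top-down tree-to-string transducers [19]. The last two results rest on forms of Hilbert's basis theorem. Comparison-free polyregular functions are incomparable with HDT0L transductions [16]. The natural extension of the algebraic method to them leads to polynomial grammars with substitution, for which Schmude [18] showed zeroness undecidable. Functions with unary output are weighted automata and are well understood [8]. We know of no earlier decision procedure for the whole comparison-free class, or for $\mathsf{NRC}^+$ on lists. Equivalence for all polyregular functions [3] is a larger problem, which we do not settle.

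The translation of NRC into interpretations in [2] builds on simulations of nested queries by flat ones, such as that of Van den Bussche [21]. Attaching an indeterminate to each input item is familiar from provenance polynomials [9]. Our exponents are an ordered version of both ideas.

Parametric words go back to Lyndon [14]. We use his theorem and the description of his group by Myasnikov and Remeslennikov [15], both stated in Section 3. The small witness theorem is in the spirit of test sets for word equations [6]. Its new feature is a bound that depends on the nesting depth alone. Factorization forests [20] are a standard tool for polyregular functions [3, 8], and the analysis of idempotent register updates in Lemma 5.2 is folklore.

On sets, Levy and Suciu [13] decided containment and a weak form of equivalence for union-free nested queries. Weak equivalence coincides with equivalence when answers contain no empty sets, and they left the general case open. DeHaan [7] treated mixed collection types, again without empty subcollections. Flat queries under bag semantics are covered in [5], and other static analyses of positive NRC in [22]. Our undecidability proof is short. It adapts the idea of Pichler and Skritek [17], who detect a violated dependency with an optional SPARQL pattern.

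## 3 Preliminaries

**Values and expressions.** Types are given by
$$T::=\mathcal U\mid\mathsf{Unit}\mid T\times T\mid T+T\mid\mathsf{Coll}(T),$$
where $\mathcal U$ is an infinite set of *atoms*. Collections are finite, and $\mathsf{Coll}$ is read uniformly as list, bag or set. The language $\mathsf{NRC}^+$ has variables, constants for atoms, the empty tuple $()$, pairing, projections, injections and case analysis, together with
$$\emptyset,\quad\{E\},\quad E_1\cup E_2,\quad\bigcup\{E_1\mid x\in E_2\},\quad\mathsf{rev}(E),\quad\mathsf{if}\ E_1=E_2\ \mathsf{then}\ E_3\ \mathsf{else}\ E_4.$$
The typing rules are the usual ones, and the test requires $E_1,E_2$ to have type $\mathcal U$. On lists, $\cup$ concatenates, a comprehension concatenates its results in order, and $\mathsf{rev}$ reverses. On bags, multiplicities add. On bags and sets $\mathsf{rev}$ is the identity. Using products, we may assume that the expressions being compared have one input.

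**Comparison-free polyregular functions.** A *copyless streaming string transducer* has finitely many states and finitely many registers, which are initially empty. On reading a letter $a$ in state $p$, it changes state and replaces each register $x$ by $\sigma_{p,a}(x)$, a word over the registers and the output alphabet. Each register occurs at most once in the words $\sigma_{p,a}(x)$ taken together. The final state selects a word of the same kind as output. These machines compute exactly the *regular* functions [1].

Let $f:\Gamma^*\to J^*$, and let $g_j:\Gamma^*\to\Sigma^*$ for each letter $j\in J$. Their *composition by substitution* maps $w$ to $g_{j_1}(w)\cdots g_{j_n}(w)$, where $f(w)=j_1\cdots j_n$. The comparison-free polyregular functions are the closure of the regular functions under this operation [16]. We assume they are given as terms over transducers.

**Parametric words.** Fix a finite alphabet $\Sigma$ with at least two letters and a finite nonempty set $S$ of *parameters*. Parametric words are generated by
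$$U::=\varepsilon\mid a\mid UU\mid U^s\qquad(a\in\Sigma,\ s\in S).$$
The *degree* of $U$ is the nesting depth of its exponents. For $A\subseteq S$, the word $U_A$ is obtained by erasing every subterm $V^s$ with $s\notin A$.

Let $F$ be the free group on $\Sigma$ and let $R=\mathbb Z[S]$. The functions $\mathbb Z^S\to F$ form a group under pointwise product. For such a function $g$ and for $q\in R$, put $g^q(\nu)=g(\nu)^{q(\nu)}$. Let $G_0$ be the group of constant functions, let $G_{k+1}$ be generated by the $g^q$ with $g\in G_k$ and $q\in R$, and let $G=\bigcup_kG_k$. A parametric word denotes an element of $G$. We write $U\equiv V$ when $U$ and $V$ denote the same element.

**Lemma 3.1.** *Two elements of $G$ that agree on $\mathbb N^S$ are equal.*

*Proof.* The Magnus map $a\mapsto1+a$ embeds $F$ in the ring of noncommutative power series over $\mathbb Z$. For $g\in G_k$, each coefficient of the image of $g(\nu)$ is a polynomial in $\nu$. This follows by induction on $k$ from the identity $(1+X)^n=\sum_j\binom njX^j$, which holds for every integer $n$. Polynomials that agree on $\mathbb N^S$ are equal. ∎

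We rely on the following published results about $G$.

**Theorem 3.2.**

(a) (Lyndon [14]) *$G$ is the free group on $\Sigma$ with exponents in $R$, and its word problem is solvable. In particular, one can decide whether $U\equiv V$.*

(b) (Myasnikov and Remeslennikov [15]) *The group $G_{k+1}$ is obtained from $G_k$ by extending centralizers. One chooses a group $\langle z\rangle$ from each conjugacy class of cyclic centralizers in $G_k$, and amalgamates $G_k$ with $z^R\cong(R,+)$ along $\langle z\rangle$. A nontrivial element of $G_{k+1}$ has a cyclic centralizer there if and only if it is not conjugate to any $y^q$ with $y\in G_k$ and $q\in R$.*

## 4 Deciding equivalence on lists

**Theorem 4.1.** *Equivalence of $\mathsf{NRC}^+$ expressions on nested lists is decidable.*

**From expressions to interpretations.** A *pattern* is built like a value, except that patterns of collection type follow the grammar
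$$\ell::=\emptyset\mid\{p\}\mid\ell\,\ell\mid\ell^s,$$
where $p$ is a pattern and $s\in S$. Its degree is the nesting depth of its exponents, including those inside singletons. For $\nu\in\mathbb N^S$, the value $p[\nu]$ is obtained by replacing each $\ell^s$ with $\nu(s)$ copies of $\ell$.

An *entry* of a value $v$ is an occurrence of a list element, at any depth. Take one parameter for each entry. Let $\hat v$ be the pattern in which the entry with parameter $s$ and content $x$ becomes $\{\hat x\}^s$. The degree of $\hat v$ is bounded in terms of the type of $v$, and setting all parameters to $1$ gives back $v$.

The next lemma resembles the translation from expressions to interpretations.

**Lemma 4.2.** *From an expression $E$ and a number $d_0$ one can compute a number $d$ with the following property. Given patterns $\vec p$ of degree at most $d_0$ for the free variables of $E$, one can compute a pattern $E(\vec p)$ of degree at most $d$ such that $E(\vec p)[\nu]=E(\vec p[\nu])$ for all $\nu\in\mathbb N^S$.*

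*Proof.* We use induction on $E$. The outermost constructor of a pattern of atomic, product or sum type does not depend on $\nu$. So tests, projections and case analysis can be evaluated directly on patterns. The constructors are immediate. Reversal reverses concatenations and commutes with exponents.

For $\bigcup\{E_1\mid x\in E_2\}$, first compute $\ell=E_2(\vec p)$, of degree at most $d_2$. Replace each outermost singleton $\{p\}$ of $\ell$ by $E_1(\vec p,p)$. By induction these patterns have degree at most some $d_1$, computable from $E_1$ and $\max(d_0,d_2)$. Comprehension commutes with concatenation, hence with powers, so the result is correct. Its degree is at most $d_1+d_2$. ∎

**Example 4.3.** Let $E=\bigcup\{\{x\}\cup L\mid x\in L\}$ and $v=[a,b]$, so that $\hat v=\{a\}^s\{b\}^t$. Omitting braces,
$$E(\hat v)=(a\,a^sb^t)^s\,(b\,a^sb^t)^t.$$
The first $b$ lies under $s$ and $t$. It is the output item that the interpretation names by the pair of entries $(s,t)$. ◁

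**Small witnesses.** The bound $d$ in Lemma 4.2 does not depend on the size of the input. The following theorem, proved in Section 6, takes advantage of this.

**Theorem 4.4 (Small witness theorem).** *There is a computable function $C$ with the following property. If $U\not\equiv V$ are parametric words of degree at most $d$, then $U_A\not\equiv V_A$ for some set $A$ of at most $C(d)$ parameters.*

*Proof of Theorem 4.1.* Let $E,E'$ have the same input and output types. Write output values as words in a bracket notation that is injective on the output type and lists the elements of a collection one after another. This turns patterns into parametric words of the same degree. For an input $v$, let $U^v$ and $V^v$ be the words obtained from $E(\hat v)$ and $E'(\hat v)$. By Lemma 4.2 their degrees are at most a computable $d$, independent of $v$.

There are finitely many inputs with at most $C(d)$ entries, up to permutations of atoms that fix the constants of $E$ and $E'$. The algorithm checks $U^v\equiv V^v$ for each of them, using Theorem 3.2(a). If $E$ and $E'$ are equivalent, all checks succeed by Lemma 3.1.

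Suppose instead that $E(v)\ne E'(v)$. Then $U^v\not\equiv V^v$, and Theorem 4.4 gives a set $A$ of at most $C(d)$ entries. Let $v'$ be obtained from $v$ by deleting every entry outside $A$, together with its content. Setting the parameters outside $A$ to zero in $\hat v$ gives the instances of $\hat v'$. Hence $U^{v'}\equiv(U^v)_A$ and $V^{v'}\equiv(V^v)_A$. The input $v'$ has at most $C(d)$ entries, and its check fails. ∎

## 5 Deciding equivalence of comparison-free polyregular functions

**Theorem 5.1.** *Equivalence of comparison-free polyregular functions is decidable.*

A string has no given nesting, so we supply one with a factorization forest. There is then a new obstacle. A transducer can interleave the outputs of neighbouring factors, so deleting a factor does not simply erase part of the output. We get around this by allowing negative exponents.

Fix terms for two functions $f,g$ on $\Gamma^*$. A product construction with disjoint registers gives one transducer that computes all the regular functions in these terms, each by its own output rule.

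**Shapes and gaps.** A word $w\in\Gamma^*$ determines a map on states and, for each starting state $p$, a register update $\sigma_{p,w}$. The *shape* of $w$ consists of these data with all output letters erased. Since updates are copyless, the shapes form a finite monoid. The *gaps* of $w$ are the possibly empty blocks of output letters before, between and after the registers in the words $\sigma_{p,w}(x)$.

Each gap of $ww'$ is a concatenation of gaps of $w$ and $w'$. The output on $w$ of each of our regular functions is a concatenation of gaps of $w$ and fixed words. In both cases the recipe depends only on the shapes.

**Lemma 5.2.** *Let $w_0,\dots,w_n$, with $n\ge2$, have the same idempotent shape $\eta$. Each gap of $w_0\cdots w_n$ is a concatenation, by a recipe depending only on $\eta$, of gaps of $w_0,w_1,w_n$ and of words*
$$\chi(w_1,w_2)\cdots\chi(w_{n-1},w_n)\qquad\text{or}\qquad\chi(w_{n-1},w_n)\cdots\chi(w_1,w_2).$$
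*We call these chains and mirrored chains. Each function $\chi$ depends only on $\eta$, and $\chi(u,u')$ is a fixed concatenation of gaps of $u$ and $u'$. For words of shape $\eta$,*
$$\chi(u,u'u'')=\chi(u,u')\,\chi(u',u'')\qquad\text{and}\qquad\chi(uu',u'')=\chi(u',u''),\tag{1}$$
*with the product reversed in the case of a mirrored chain.*

*Proof.* After $w_0$ the transducer is in a state $p$ fixed by $\eta$. Let $\sigma$ be the erased update of $\eta$ at $p$, so that $\sigma\sigma=\sigma$. Call a register $x$ *persistent* if it occurs in $\sigma(x)$.

Suppose a register $y$ occurs in $\sigma(x)$. By idempotence it occurs in $\sigma(x')$ for some $x'$ in $\sigma(x)$, and copylessness gives $x'=x$. So $x$ is persistent. It follows that a word $u$ of shape $\eta$, read from $p$, resets each non-persistent register to a gap of $u$. It sends a persistent register $x$ to $\alpha x\beta$, where $\alpha$ and $\beta$ contain no persistent registers.

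For persistent $x$, let $\chi(u,u')$ be the word appended to $x$ when $u'$ is read just after $u$, starting from $p$. It is the word $\beta$ for $u'$, with its registers replaced by the gaps to which $u$ resets them. This function satisfies (1). The words prepended to $x$ give the mirrored version.

Thus $\sigma_{p,w_1\cdots w_n}(x)$ is $\sigma_{p,w_1}(x)$ with a mirrored chain on its left and a chain on its right. Each non-persistent register ends with a gap of $w_n$. Composing with the update of $w_0$ gives the claim. ∎

**Schemes.** We define *schemes*, which are parametric words over $\Gamma$ with an assigned shape. Letters are schemes, and a concatenation of two schemes is a scheme. If $W_0,W_1,W_2,Y_1,\dots,Y_m$ are schemes with the same idempotent shape, where $m\ge0$, then
$$W_0\,W_1\,(Y_1W_1)^{s_1}\cdots(Y_mW_1)^{s_m}\,W_2$$
is a scheme of that shape. For $\nu\in\mathbb N^S$, every instance $W(\nu)$ has the shape of $W$. If $W$ is a scheme, so is $W_A$.

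By induction we assign a parametric *gap word* to each gap of a scheme, following the recipes above. In the last construction a chain is represented by
$$\big(\chi(W_1,Y_1)\chi(Y_1,W_1)\big)^{s_1}\cdots\big(\chi(W_1,Y_m)\chi(Y_m,W_1)\big)^{s_m}\,\chi(W_1,W_2),\tag{2}$$
where $\chi$ is applied to gap words. A mirrored chain has the same $\chi$-factors in the opposite order. The gap words have degree at most that of $W$. At every $\nu\in\mathbb N^S$ they evaluate to the gaps of $W(\nu)$.

Simon's theorem [20] gives a number $H$, computable from the monoid of shapes, such that every nonempty word has a factorization tree of height at most $H$. The leaves of such a tree are letters. Each inner node has either two children, or at least three children with the same idempotent shape.

**Lemma 5.3.** *For each nonempty word $w$ there are a scheme $W$ of degree at most $H$, with the shape of $w$, and a point $\nu_0\in\mathbb Z^S$ such that:*

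- *the gap words of $W$ evaluate at $\nu_0$, in the free group, to the gaps of $w$;*
- *for every $A\subseteq S$, the scheme $W_A$ has at most $(3|A|+3)^H$ letters.*

*Proof.* We use induction on a factorization tree, with new parameters at each node. Leaves and binary nodes are immediate. At a node with children $w_0,\dots,w_n$ of one idempotent shape, let $W_0,\dots,W_n$ be the schemes of the children, and put
$$W=W_0\,W_1\ \prod_{i=2}^{n-1}\Big((W_iW_{i+1}W_1)^{s_i}\,(W_{i+1}W_1)^{t_i}\Big)\ W_n.$$
Set $\nu_0(s_i)=1$ and $\nu_0(t_i)=-1$. Write $\chi_{i,j}$ for $\chi(w_i,w_j)$. By induction and (1), the two powers with index $i$ in (2) evaluate at $\nu_0$ to
$$(\chi_{1,i}\,\chi_{i,i+1}\,\chi_{i+1,1})\,(\chi_{1,i+1}\,\chi_{i+1,1})^{-1}=\chi_{1,i}\,\chi_{i,i+1}\,\chi_{1,i+1}^{-1}.$$
The product of these terms, followed by $\chi_{1,n}$, telescopes to $\chi_{1,2}\chi_{2,3}\cdots\chi_{n-1,n}$. This is the chain of $w$. For mirrored chains the same computation takes place in the opposite group. Lemma 5.2 now gives the first item.

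At most $|A|$ of the displayed powers survive in $W_A$. So $W_A$ consists of at most $3|A|+3$ restricted schemes of children, and the second item follows by induction on the height. ∎

*Proof of Theorem 5.1.* For a scheme $W$ we define a parametric word $f[W]$ by induction on the term for $f$. For a regular function we concatenate gap words and fixed words according to its output rule. For a composition by substitution we substitute the words $g_j[W]$ for the letters $j$. We define $g[W]$ in the same way.

Substituting words for letters extends to a homomorphism of free groups, so it commutes with evaluation at any point of $\mathbb Z^S$. Therefore:

- $f[W](\nu)=f(W(\nu))$ for all $\nu\in\mathbb N^S$, and hence $f[W_A]\equiv f[W]_A$;
- $f[W](\nu_0)=f(w)$ for $W$ and $\nu_0$ as in Lemma 5.3.

The same holds for $g$. Degrees add under substitution, so we can compute a bound $d$ on the degrees of $f[W]$ and $g[W]$ for all $W$ of degree at most $H$.

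The algorithm checks that $f(\varepsilon)=g(\varepsilon)$. It also checks that $f[W]\equiv g[W]$ for every scheme with at most $(3C(d)+3)^H$ letters. Each construction joins at least two nonempty schemes, so there are finitely many such schemes up to renaming of parameters. If $f=g$, all checks succeed by Lemma 3.1.

Suppose $f(w)\ne g(w)$ for a nonempty $w$, and take $W$ from Lemma 5.3. Then $f[W]$ and $g[W]$ differ at $\nu_0$. Theorem 4.4 gives $A$ with $|A|\le C(d)$ and $f[W_A]\not\equiv g[W_A]$. The scheme $W_A$ is one of those checked. ∎

## 6 Proof of the small witness theorem

For $A\subseteq S$, let $\theta_A$ be the operation that sets the parameters outside $A$ to zero. It acts on $R$ and on each $G_k$, and $\theta_A(g^q)=\theta_A(g)^{\theta_A(q)}$. If $U$ denotes $g$, then $U_A$ denotes $\theta_Ag$. For $A\subseteq B$ we have $\theta_A=\theta_A\theta_B$.

The theorem depends on the absence of inverses. The iterated commutator $[a^{s_1},[b^{s_2},[a^{s_3},\dots]]]$ is nontrivial, but it vanishes as soon as one parameter is zero. We will show that the number of parameters needed is controlled by the number of changes of sign.

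**Organization of the proof.** Subsection 6.1 puts elements of $G_{k+1}$ in a normal form over $G_k$. Subsection 6.2 identifies a monoid of positive elements that contains all parametric words. Subsection 6.3 shows that a product of boundedly many positive elements and their inverses survives a small restriction.

### 6.1 Normal forms

Call $g\in G_k$ *fresh in $G_k$* if its centralizer in $G_k$ is cyclic. In a free group, an element has the same centralizer as its nonzero powers. The same therefore holds in $G_k$, and freshness is invariant under conjugation and under taking nonzero integer powers.

By Theorem 3.2(b), an element of $G_k$ fails to be fresh exactly when it is trivial, or $k\ge1$ and it has the form $xy^qx^{-1}$ with $x\in G_k$, $y\in G_{k-1}$ and $q\in R$. This gives:

> (∗) If $g\in G_k$ is not fresh, then $g^q\in G_k$ for every $q\in R$, and $\theta_Ag$ is not fresh for any $A$.

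Call $g$ *oriented* if $g(\nu)$ is conjugate to a word of $\Sigma^*$ for every $\nu\in\mathbb N^S$. This property is preserved by conjugation and by $\theta_A$. For $c\ge1$, the element $g$ is oriented if and only if $g^c$ is. If $g$ and $g^{-1}$ are both oriented, then $g=1$ by Lemma 3.1.

A *root* of $G_k$ is an oriented element that generates its own centralizer in $G_k$. Every fresh oriented element is $z^c$ for a unique root $z$ and a unique $c\ge1$. Conjugates of roots are roots, and distinct roots do not commute.

Let $I\subseteq R$ be the ideal of polynomials with zero constant term. Choose a generator $z$ for every cyclic centralizer of $G_k$, taking the root when there is one. Then $z^R=z^I\times\langle z\rangle$. Moreover $\langle z\rangle$ is its own normalizer in $G_k$, because no nontrivial element of $F$ is conjugate to its inverse.

Comparing presentations, Theorem 3.2(b) now says that $G_{k+1}=K\rtimes G_k$. Here $K$ is the free product of all the groups $z^I$, and $u\in G_k$ acts by $uz^qu^{-1}=(uzu^{-1})^q$. So each $g\in G_{k+1}$ has a unique *normal form*
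$$g=z_1^{q_1}\cdots z_m^{q_m}\,u\qquad(z_j\ne z_{j+1},\quad 0\ne q_j\in I,\quad u\in G_k).$$
We call the $z_j^{q_j}$ *syllables* and write $\|g\|=m$. We have $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$.

A syllable $z^q$ is *positive* if $z$ is a root and $q$ has nonnegative coefficients. It is *negative* if its inverse is positive. An element of $G_{k+1}$ is *forward* if it is a product of positive syllables and elements of $G_k$. To normalize such a product, we move the elements of $G_k$ to the right and merge neighbouring syllables with the same root. No syllable cancels in this process.

Let $z^q$ be a syllable with $z$ a root. There are two possibilities for its restriction.

- If $\theta_Az$ is fresh, then $\theta_Az=y^c$ for a root $y$ and some $c\ge1$, and $\theta_A(z^q)=y^{c\,\theta_Aq}$.
- Otherwise $\theta_A(z^q)\in G_k$, by (∗).

In particular, $\theta_A$ maps forward elements to forward elements. The second case does occur. For instance $(a^sb)^t$ is a syllable over $G_1$, and setting $s=0$ turns it into $b^t\in G_1$.

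**Lemma 6.1.** *A forward element $h\in G_{k+1}$ is fresh if and only if $\|h^2\|\ge2$. If it is not fresh, then either $h\in G_k$, or its normal form is $z^qz^c$ with $c\in\mathbb Z$.*

*Proof.* Suppose $\|h^2\|\ge2$. Multiplying two forward elements merges at most one pair of syllables, so $\|h^{2n}\|\ge n+1$. On the other hand, $\|y^q\|\le1$ for all $y\in G_k$ and $q\in R$. So all powers of an element $xy^qx^{-1}$ have at most $2\|x\|+1$ syllables. Thus $h$ is not of this form, and it is fresh.

Suppose $\|h^2\|\le1$ and $h\notin G_k$. Then $h=z^qu$ and $h^2=z^q(uzu^{-1})^qu^2$, which forces $uzu^{-1}=z$. Hence $u=z^c$ and $h=z^{q+c}$. Neither this element nor any element of $G_k$ is fresh in $G_{k+1}$. ∎

### 6.2 Positive elements

We define monoids $P_k\subseteq G_k$. Let $P_0=\Sigma^*$. Let $P_{k+1}$ consist of the products
$$h=u_0\,y_1^{q_1}\,u_1\cdots y_m^{q_m}\,u_m,\tag{3}$$
where $m\ge0$, each $u_j$ lies in $P_k$, each $y_j^{q_j}$ is a positive syllable over $G_k$, and each $y_j$ has a positive integer power in $P_k$. Such elements are forward.

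Let $\lambda(g)\in R$ be the polynomial giving the sum of the exponents of all letters in $g(\nu)$. Then $\lambda(gh)=\lambda(g)+\lambda(h)$ and $\lambda(g^q)=q\lambda(g)$. By induction on $k$, each $h\in P_k$ maps $\mathbb N^S$ into $\Sigma^*$, and $\lambda(h)$ has nonnegative coefficients. Here we use that a root in $F$ of a word of $\Sigma^*$ is again in $\Sigma^*$. By Lemma 3.1, $\lambda(h)=0$ only if $h=1$.

The *degree* of $h\in P_k$ is the degree of $\lambda(h)$. No cancellation occurs in $\lambda(h)$. So if the product (3) has degree at most $d$, then so do the $u_j$, the $q_j$, and the powers of the $y_j$ that lie in $P_k$.

**Lemma 6.2.** *If $h\in P_k$ and $s\in S$, then $h^s\in P_{k+1}$. Consequently, a parametric word of degree at most $d$ denotes an element of $P_d$ of degree at most $d$.*

*Proof.* We use induction on $k$ and assume $h\ne1$. If $h$ is fresh in $G_k$, then $h=z^c$ for a root $z$, and $h^s=z^{cs}\in P_{k+1}$.

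Otherwise $k\ge1$, and we write $h$ as in (3) over $P_{k-1}$. If $m=0$, the induction hypothesis applies. If $m\ge1$, Lemma 6.1 gives $h=z^qz^c$, where $z^q$ is a positive syllable and $z^c=u_0\cdots u_m\in P_{k-1}$. Both $z$ and $z^c$ are oriented, so $c\ge0$. If $c=0$, all the $u_j$ are trivial and $z=y_1$. In either case a positive power of $z$ lies in $P_{k-1}$. Therefore $h^s=z^{(q+c)s}\in P_k$.

The second statement follows by induction on the word. ∎

From now on fix $d$. For $r\ge1$, let $Q_k(r)$ be the set of products of at most $r$ factors, each of which is an element of $P_k$ of degree at most $d$ or the inverse of one. Call a root $z$ of $G_k$ *$r$-simple* if $z^c=xhx^{-1}$ for some $c\ge1$, some $x\in Q_k(r)$, and some $h\in P_k$ of degree at most $d$.

A *block* is a nonempty sequence of consecutive syllables that are all positive, or are all negative, or that has length one.

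**Lemma 6.3.** *Let $g\in Q_{k+1}(r)$ have normal form $z_1^{q_1}\cdots z_m^{q_m}u$. Then $u\in Q_k(r)$, each $z_j$ is an $r$-simple root, and each $q_j$ has degree at most $d$. The syllables can be divided into at least $\min(m,2)$ and at most $2r$ blocks.*

*Proof.* Expand each factor of $g$ using (3), and move the elements of $G_k$ to the right. Each factor leaves behind $u_0\cdots u_m$ or its inverse, so $u\in Q_k(r)$.

Consider a syllable $y_j^{\pm q_j}$ of one factor. It is conjugated by what the earlier factors leave behind, times either $u_0\cdots u_{j-1}$ or $(u_j\cdots u_m)^{-1}$. This conjugator lies in $Q_k(r)$. Reduction in $K$ creates no new roots and only adds exponents, which proves the claims about roots and degrees.

The normal form of a single factor has at most one block. When we multiply by the next factor, a final segment of the old syllables cancels against an initial segment of the new ones, and at most one further pair merges. This adds at most two blocks, so $2r-1$ blocks suffice. If $m\ge2$, we may also make the first syllable a block of its own. ∎

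### 6.3 Keeping the ends of the blocks

Define $b(0,r)=0$ and
$$b(k+1,r)=4r\,\big(d+b(k,1)\big)+2r\cdot b(k,8r+4).$$
This function is nondecreasing in $r$, and $b(k+1,r)\ge b(k,r)$.

**Proposition 6.4.** *For all $k\ge0$ and $r\ge1$:*

(i) *if $g\in Q_k(r)$ is nontrivial, then $\theta_Ag\ne1$ for some $A$ with $|A|\le b(k,r)$;*

(ii) *if $h\in P_k$ has degree at most $d$ and is fresh in $G_k$, then $\theta_Ah$ is fresh in $G_k$ for some $A$ with $|A|\le b(k,1)$.*

*Proof.* Both conclusions persist when $A$ is enlarged, by (∗) and the identity $\theta_A=\theta_A\theta_B$ for $A\subseteq B$. We use induction on $k$, for all $r$ at once. For $k=0$ the elements are constant, and $A=\emptyset$ works. Assume the proposition for $k$.

*Claim.* For every $g\in Q_{k+1}(r)$ there is $A$ with $|A|\le b(k+1,r)$ such that $\|\theta_Ag\|\ge\min(\|g\|,2)$.

Write $g=B_1\cdots B_t\,u$ with blocks $B_i$ as in Lemma 6.3. We let $A$ be the union of the following sets.

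1. For the first and the last syllable $z^q$ of each block, we take the parameters of one monomial of $q$. There are at most $d$ of them, and they ensure $\theta_Aq\ne0$.
2. For each of these syllables, write $z^c=xhx^{-1}$ as in the definition of an $r$-simple root. Then $h$ is fresh, and we take the set that (ii) gives for $h$. It ensures that $\theta_Az$ is fresh.
3. At each boundary between blocks, let $z\ne z'$ be the roots on the two sides. They have positive powers $z^c,z'^{c'}\in Q_k(2r+1)$. The commutator of these powers is nontrivial and lies in $Q_k(8r+4)$, and we take the set that (i) gives for it. It ensures that $\theta_Az$ and $\theta_Az'$ do not commute.

Items 1 and 2 concern at most $4r$ syllables, and item 3 concerns fewer than $2r$ boundaries. So $|A|\le b(k+1,r)$.

By items 1 and 2, the first and last syllables of $B_i$ are mapped to syllables. Call their roots $y_i$ and $y_i'$. By item 3, $y_i'\ne y_{i+1}$.

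Every other syllable of $B_i$ is mapped either into $G_k$ or to a syllable of the same sign. So nothing cancels when $\theta_AB_i$ is normalized. We obtain $\theta_AB_i=\kappa_iv_i$ with $1\ne\kappa_i\in K$ and $v_i\in G_k$. The first root of $\kappa_i$ is $y_i$, and its last root is $v_iy_i'v_i^{-1}$.

The first root of $v_i\kappa_{i+1}v_i^{-1}$ is $v_iy_{i+1}v_i^{-1}$, which differs from the last root of $\kappa_i$. Moving all the $v_i$ to the right therefore produces no merging between blocks. Hence $\|\theta_Ag\|\ge t\ge\min(\|g\|,2)$, which proves the claim.

We now prove (i) for $k+1$. If $\|g\|\ge1$, the claim gives $\theta_Ag\ne1$. If $\|g\|=0$, then $g\in Q_k(r)$ by Lemma 6.3, and the induction hypothesis applies.

For (ii), let $h\in P_{k+1}$ be fresh and of degree at most $d$. Then $h^2\in Q_{k+1}(1)$, and $\|h^2\|\ge2$ by Lemma 6.1. The claim gives $A$ with $\|(\theta_Ah)^2\|\ge2$. Since $\theta_Ah$ is forward, it is fresh by Lemma 6.1. ∎

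### 6.4 Putting it all together

Let $U\not\equiv V$ have degree at most $d$. By Lemma 6.2, $UV^{-1}$ denotes a nontrivial element of $Q_d(2)$. Proposition 6.4(i) gives a set $A$ with $|A|\le b(d,2)$ and $U_A\not\equiv V_A$. So Theorem 4.4 holds with $C(d)=b(d,2)$. This bound depends on neither the alphabet, nor the number of parameters, nor the lengths of $U$ and $V$. ∎

## 7 Bags and sets

Lemma 4.2 and its proof remain valid when patterns are read as bags. The witness argument is then much simpler.

**Theorem 7.1.** *Equivalence of $\mathsf{NRC}^+$ expressions on nested bags is decidable.*

*Proof.* Each outermost singleton $\{p'\}$ of a collection pattern $p$ carries a monomial, the product of the exponents that enclose it within $p$. We define the *formal value* $\bar p$ by induction on the type. For a collection, $\bar p$ maps each formal value $x$ to the sum of the monomials of the singletons $\{p'\}$ with $\bar p'=x$. The other types are treated componentwise.

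The instances of $p$ depend only on $\bar p$. Conversely, if $\bar p_1\ne\bar p_2$, there is a nonzero polynomial such that $p_1[\nu]\ne p_2[\nu]$ wherever it does not vanish. For collections, take a nonzero difference of multiplicities and multiply it by polynomials that separate the elements pairwise. So two patterns have the same instance at every $\nu$ exactly when their formal values are equal, which is decidable.

Say that a pattern has *width* at most $N$ if, in each of its collections, at most $N$ outermost singletons carry the same monomial. Input patterns $\hat v$ have width at most $1$. The induction of Lemma 4.2 gives a computable bound $N$ on the width of the outputs. Indeed, union adds widths. Comprehension multiplies them, with a further factor $2^d$ for the ways of splitting a monomial in two.

Put $c_0=0$ and $c_{j+1}=d+2Nc_j$. Consider two patterns of degree at most $d$ and width at most $N$, whose type has $j$ nested levels of collections. We claim that if their formal values differ, they still differ after restriction to some $c_j$ parameters.

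Only the collection case needs an argument. Choose a formal value $x$ and a monomial $\mu$ whose coefficient at $x$ differs in the two patterns. At most $2N$ singletons carry $\mu$. Keep the parameters of $\mu$. By induction, keep also enough parameters to separate $x$ from each other formal value among these singletons. The coefficients of $\mu$ at the restriction of $x$ are then unchanged, so they still differ.

We conclude as in the proof of Theorem 4.1, with $c_j$ in place of $C(d)$. ∎

On sets, names with equal values are merged. Call an expression *conjunctive* if it uses neither $\cup$ nor sums, and all its else-branches are $\emptyset$. These are the queries considered by Levy and Suciu [13].

**Theorem 7.2.** *On sets, equivalence is undecidable for conjunctive expressions from a flat relation to $\mathsf{Coll}(\mathsf{Coll}(\mathsf{Unit}))$.*

*Proof.* A *dependency* is a sentence $\forall\vec x\,(\varphi\to\exists\vec y\,\psi)$, where $\varphi$ and $\psi$ are nonempty conjunctions of atoms of one relation, without constants. Gurevich and Lewis [11] showed that it is undecidable whether dependencies $\tau_1,\dots,\tau_m$ imply a dependency $\tau_0$ on all finite relations.

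To a dependency $\tau$ we associate the conjunctive expression
$$E_\tau=\big\{\,\{()\mid\vec y\text{ satisfies }\psi(\vec x,\vec y)\}\ \big|\ \vec x\text{ satisfies }\varphi(\vec x)\,\big\}.$$
Both comprehensions loop over tuples of the input and filter them by equalities. The output contains $\emptyset$ exactly when $\tau$ fails. It contains $\{()\}$ exactly when $\varphi\wedge\psi$ is satisfiable in the input.

Given $\tau_0,\dots,\tau_m$, add a new first column to the relation. In each dependency, put one new universally quantified variable in that column of every atom. A relation satisfies a modified dependency exactly when each of its slices satisfies the original, so implication is unaffected. Write $\varphi_i,\psi_i$ for the two sides of the modified $\tau_i$, with disjoint variables for different $i$.

Let $\xi$ be a copy of $\bigwedge_{i\ge0}(\varphi_i\wedge\psi_i)$ on new variables, and put $\varphi=\xi\wedge\bigwedge_{i\ge0}\varphi_i$. Let $\tau$ and $\tau'$ be the dependencies with left side $\varphi$ and right sides $\bigwedge_{i\ge1}\psi_i$ and $\bigwedge_{i\ge0}\psi_i$ respectively.

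If $\xi$ is not satisfiable in the input, both $E_\tau$ and $E_{\tau'}$ return the empty set. If it is satisfiable, both outputs contain $\{()\}$, and every $\varphi_i$ is satisfiable. In that case $\tau$ is equivalent to $\bigwedge_{i\ge1}\tau_i$, and $\tau'$ is equivalent to $\bigwedge_{i\ge0}\tau_i$. So the two expressions differ exactly on the counterexamples to the implication in which $\xi$ is satisfiable.

Any counterexample can be made into one of these by adding a new slice with a single tuple $(c,\dots,c)$. Hence $E_\tau$ and $E_{\tau'}$ are equivalent if and only if the implication holds. ∎

## 8 Conclusion

We have shown that equivalence is decidable for comparison-free polyregular functions and for the positive nested relational calculus on lists and bags, and that it is undecidable for conjunctive queries on nested sets. The decision procedures read a transformation as an interpretation and keep the names of the output items as exponents. For strings and lists, the small witness theorem then reduces equivalence to finitely many identities in Lyndon's group.

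We have not determined the complexity of these problems. The method also stops short of the full class of polyregular functions. When positions can be compared, repeating an input item produces words such as $ab\,a^2b\cdots a^nb$, which are not parametric words. Extending the argument would require an analogue of Theorem 3.2 for products of this kind.
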